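\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\newcommand{\D}{\Delta}
\newcommand{\la}[1]{\operatorname{la}(#1)}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{\bf Linear arboricity of graphs whose maximum degree is about twice their degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em linear arboricity} $\la{G}$ of a graph $G$ is the least number of colors in an edge coloring of $G$ whose color classes are disjoint unions of paths. It is at least $\ceil{\D(G)/2}$, and the {\it Linear Arboricity Conjecture} says that it is at most $\ceil{(\D(G)+1)/2}$. Chen, Hao and Yu showed that $k$-degenerate graphs with $\D(G)\ge 2k^2-k$ attain the lower bound, and suggested that $\D(G)\ge 2k$ should be enough.
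\vskip .1in
We prove that a $k$-degenerate graph $G$ has $\la{G}=\ceil{\D(G)/2}$ if $\D(G)\ge 2k+1$, and also if $\D(G)=2k-1$. Of the range they suggested, only the value $\D(G)=2k$ remains open. We also prove the Linear Arboricity Conjecture for $k$-degenerate graphs with $\D(G)\ge 2k-2$, improving the earlier threshold $3k-1$. As a consequence, the conjecture holds for all $4$-degenerate graphs.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $\D(G)$ is the maximum degree of a graph $G$. A forest of maximum degree at most two is called a {\em linear forest}, and the {\em linear arboricity} $\la{G}$ is the smallest $t$ for which $E(G)$ can be partitioned into $t$ linear forests. Since a linear forest uses at most two edges at each vertex, $\la{G}\ge\ceil{\D(G)/2}$. Akiyama, Exoo and Harary~\cite{AEH80,AEH81} proposed an almost matching upper bound, known as the {\em linear arboricity conjecture} (LAC).

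\begin{conj}[LAC]
Every graph $G$ satisfies $\la{G}\le\ceil{(\D(G)+1)/2}$.
\end{conj}

The LAC is known when $\D(G)\le 4$ by Akiyama, Exoo and Harary~\cite{AEH80,AEH81}, when $\D(G)\in\{5,6,8\}$ by Enomoto and P\'eroche~\cite{EP84}, and when $\D(G)=10$ by Guldan~\cite{Gul86}. Wu~\cite{Wu99} and Wu and Wu~\cite{WW08} proved it for planar graphs, and Cygan, Hou, Kowalik, Lu\v{z}ar and Wu~\cite{CHKLW} showed that planar graphs with $\D(G)\ge 9$ attain the lower bound. For general graphs, Alon~\cite{Alon88} proved the conjecture asymptotically. Lang and Postle~\cite{LP} reduced the error term to $O(\D(G)^{1/2}\log^4\D(G))$, and Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} obtained the error term $O(\log n)$ for graphs on $n$ vertices.

Let $k$ be a positive integer. A graph is {\em $k$-degenerate} if each of its nonempty subgraphs has minimum degree at most $k$. Vizing~\cite{Viz65} proved that a $k$-degenerate graph with $\D(G)\ge 2k$ has chromatic index $\D(G)$. Chen, Hao and Yu~\cite{CHY22} proved an analog for linear arboricity: a $k$-degenerate graph has $\la{G}=\ceil{\D(G)/2}$ if $\D(G)\ge 2k^2-k$. They asked for a threshold linear in $k$, and put forward the value $2k$.

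\begin{conj}[Chen, Hao and Yu]\label{conj:CHY}
If $G$ is $k$-degenerate and $\D(G)\ge 2k$, then $\la{G}=\ceil{\D(G)/2}$.
\end{conj}

Wdowinski~\cite{Wd1} proved the LAC for $k$-degenerate graphs, and even multigraphs, with $\D(G)\ge 4k-2$. Building on his work, Chen, Hao and Yu~\cite{CHY23} lowered this to $\D(G)\ge 3k-1$ for simple graphs, which is the best earlier threshold for general $k$ that we know of. These two results determine $\la{G}$ when $\D(G)$ is odd, and Wdowinski's argument also does so when $\D(G)\ge 4k$ is divisible by four. For small $k$, Basavaraju, Bishnu, Francis and Pattanayak~\cite{BBFP} proved the LAC for $3$-degenerate graphs. They also proved $\la{G}=\ceil{\D(G)/2}$ for $2$-degenerate graphs with $\D(G)\ge5$ and for $3$-degenerate graphs with $\D(G)\ge 9$. Our main result establishes Conjecture~\ref{conj:CHY} for every value of the maximum degree except the smallest, and also covers one value below the conjectured range.

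\begin{thm}\label{thm:main}
Let $G$ be a $k$-degenerate graph. If $\D(G)\ge 2k+1$ or $\D(G)=2k-1$, then $\la{G}=\ceil{\D(G)/2}$.
\end{thm}

The same proof gives the LAC for $k$-degenerate graphs with $\D(G)\ge 2k-2$ (Theorem~\ref{thm:add}), and hence for all $4$-degenerate graphs. We do not settle Conjecture~\ref{conj:CHY} when $\D(G)=2k$. In that case we obtain a partition into $k$ linear forests and a matching, and we can dispense with the matching under an additional hypothesis.

We briefly describe the method and its sources. If the edges from each vertex to its predecessors in a vertex ordering have distinct colors, then no cycle is monochromatic; this is the standard proof that $k$-degenerate graphs have arboricity at most $k$. We keep this condition throughout, so that cycles never have to be tracked. After each vertex is split into copies, the colorings we seek become proper edge colorings. Vertex splitting is a familiar device for the $f$-colorings of Hakimi and Kariv~\cite{HK86}, and Wdowinski~\cite{Wd1} combined it with orientations and K\"onig's theorem. Our split graphs need not be bipartite, so we use Vizing's fan argument~\cite{Viz64} instead. One of our two choices for the center of the fan is a ``pivot'' in the sense of~\cite{BBFP}. The new point is that the splitting can be chosen afresh at every step. A color that appears twice at a vertex appears on an edge to a successor, so the fan never has to use an edge to a predecessor of the pivot.

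Section~\ref{presection} sets up the colorings and the splitting, Section~\ref{proofsection} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{remarksection} gives further consequences and discusses the remaining case.

\section{Preliminaries}\label{presection}

In this section we define admissible colorings, record their basic properties (Lemma~\ref{basic}), and relate them to proper edge colorings (Lemma~\ref{split}).

An {\em ordered graph} is a graph $G$ together with an ordering $v_1,\dots,v_n$ of its vertices. Its subgraphs inherit the ordering. As in~\cite{CHY22}, $N_L(v)$ and $N_R(v)$ denote the sets of neighbors of $v$ that come before and after $v$, respectively. Their elements are the {\em left} and {\em right neighbors} of $v$, and the edges joining $v$ to them are the {\em left} and {\em right edges at $v$}. We write $d(v)$ for the degree of $v$ in $G$, and $d_L(v)=|N_L(v)|$. A graph is $k$-degenerate exactly when it has an ordering with $d_L(v)\le k$ for all $v$.

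It takes no extra work to let the degree bound on the forests vary from vertex to vertex. So we fix an ordered graph $G$, a positive integer $t$, and a function $f:V(G)\to\{2,3,\dots\}$. For linear arboricity, $f\equiv 2$. Let $G'$ be a spanning subgraph of $G$. A coloring $\phi:E(G')\to\{1,\dots,t\}$ is {\em admissible} if, for every vertex $v$ and every color $\alpha$,
\begin{enumerate}[({A}1)]
\item at most $f(v)$ edges at $v$ have color $\alpha$, and
\item at most one left edge at $v$ has color $\alpha$.
\end{enumerate}

A vertex is {\em terminal} if it has no right neighbor in $G$, and an edge is {\em outer} if its later end is terminal. Put
\[
g(v)=\begin{cases}1&\text{if $v$ is terminal,}\\ f(v)&\text{otherwise.}\end{cases}
\]
These three notions always refer to $G$, even when only a subgraph $G'$ is colored. All edges at a terminal vertex are left edges, so in an admissible coloring each color appears on at most $g(v)$ edges at each vertex $v$. A color is {\em free at $v$} if it appears on fewer than $g(v)$ edges at $v$. In particular, a vertex $v$ incident to fewer than $t\,g(v)$ colored edges has a free color.

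\begin{lemma}\label{basic}
Let $\phi$ be an admissible coloring of a spanning subgraph $G'$ of $G$.
\begin{enumerate}[(i)]
\item Each color class is a forest in which every vertex $v$ has degree at most $f(v)$.
\item If $e$ is an outer edge of $G$ and $\alpha$ is free at both ends of $e$, then coloring or recoloring $e$ with $\alpha$ gives an admissible coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
The two edges of a cycle at its last vertex are left edges at that vertex, so they have different colors by (A2). Together with (A1), this gives (i).

For (ii), let $e=uv$ with $u$ before $v$. Since $v$ is terminal, no edge at $v$ has color $\alpha$, so (A1) and (A2) still hold at $v$ after the change. At $u$, condition (A1) still holds because $\alpha$ was free, and (A2) is unaffected because $e$ is a right edge at $u$.
\end{proof}

A {\em splitting} of $G'$ is a graph $H$ obtained as follows. Each vertex $v$ is replaced by $g(v)$ {\em copies} $v^1,\dots,v^{g(v)}$, and each edge of $G'$ at $v$ is attached to one of these copies, subject to the rule that all left edges at $v$ are attached to $v^1$. We identify $E(H)$ with $E(G')$. As usual, an edge coloring of $H$ is {\em proper} if edges with a common end have different colors, and a color is {\em missing} at a vertex of $H$ if no edge at that vertex has this color.

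\begin{lemma}\label{split}
Let $G'$ be a spanning subgraph of $G$.
\begin{enumerate}[(i)]
\item A proper edge coloring of a splitting of $G'$ with colors from $\{1,\dots,t\}$ is an admissible coloring of $G'$. Under such a coloring, a color is free at $v$ if and only if it is missing at some copy of $v$.
\item Let $\phi$ be an admissible coloring of $G'$, and let $x$ be a vertex. For each color $\alpha$ that is not free at $x$, let $e_\alpha$ be an edge of color $\alpha$ at $x$. If $x$ is not terminal, assume that every $e_\alpha$ is a right edge at $x$. Then $G'$ has a splitting on which $\phi$ is proper, and in which the edges at some copy $x^*$ of $x$ are exactly the edges $e_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the number of edges of color $\alpha$ at $v$ equals the number of copies of $v$ at which $\alpha$ is not missing. This gives (A1) and the statement about free colors. Condition (A2) holds because all left edges at $v$ meet $v^1$.

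For (ii), we treat each vertex $v$ and each color $\alpha$ separately. There are at most $g(v)$ edges of color $\alpha$ at $v$, and at most one of them is a left edge. We attach them to distinct copies of $v$, with the left edge, if there is one, attached to $v^1$. Any such choice gives a splitting on which $\phi$ is proper.

Let $x^*=x^{g(x)}$. If $x$ is terminal, then $x^*$ is its only copy and the $e_\alpha$ are all the edges of $G'$ at $x$, so we are done. Otherwise $g(x)\ge2$, and hence $x^*\ne x^1$. If $\alpha$ is free at $x$, there are at most $g(x)-1$ edges of color $\alpha$ at $x$, and we attach them to copies other than $x^*$. If $\alpha$ is not free at $x$, we attach the right edge $e_\alpha$ to $x^*$ and the remaining $g(x)-1$ edges of color $\alpha$ to the other copies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proofsection}

Call a vertex $v$ {\em full} if $d(v)=t\,f(v)$. We prove the following stronger statement, whose hypotheses are suited to induction.

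\begin{customthm}{\ref*{thm:main}*}\label{tech:main}
Let $G$ be an ordered graph, $t$ a positive integer, and $f:V(G)\to\{2,3,\dots\}$. Suppose that
\begin{enumerate}[(a)]
\item $d_L(v)\le t$ and $d(v)\le t\,f(v)$ for every vertex $v$, and
\item every vertex $v$ with $d_L(v)=t$ has at most one full left neighbor.
\end{enumerate}
Then $G$ has an admissible coloring. In particular, $E(G)$ can be partitioned into $t$ forests, in each of which every vertex $v$ has degree at most $f(v)$.
\end{customthm}

To deduce Theorem~\ref{thm:main}, order $V(G)$ so that $d_L(v)\le k$ for all $v$, and take $f\equiv2$ and $t=\ceil{\D(G)/2}$. If $\D(G)\ge 2k+1$, then $t\ge k+1$, so no vertex has $d_L(v)=t$. If $\D(G)=2k-1$, then $t=k$ and no vertex is full. In both cases (a) and (b) hold. Hence $\la{G}\le\ceil{\D(G)/2}$, and equality follows from the trivial lower bound.

The inductive step in the proof of Theorem~\ref{tech:main} is supplied by the next proposition, a version of Vizing's fan lemma for admissible colorings.

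\begin{prop}\label{fan}
Let $G$, $t$ and $f$ be as in Section~\ref{presection}, and suppose that $d(v)\le t\,g(v)$ for every vertex $v$. Let $x$ be a vertex, and put $Y=N_L(x)$ if $x$ is terminal and $Y=N_R(x)$ otherwise. Suppose that all edges between $x$ and $Y$ are outer, and that $y_0\in Y$ is a vertex such that
\begin{equation}\label{slack}
d(y)<t\,g(y)\qquad\text{for all }y\in Y\setminus\{y_0\}.
\end{equation}
If $G-xy_0$ has an admissible coloring, then so does $G$.
\end{prop}

\begin{proof}
Let $\phi$ be an admissible coloring of $G-xy_0$. Both $x$ and $y_0$ have a free color because $xy_0$ is uncolored, and so does every other vertex of $Y$ by~(\ref{slack}). Fix a color $\beta$ that is free at $x$ under $\phi$. For each $y\in Y$, fix a color $c(y)$ that is free at $y$ under $\phi$. Call a color {\em blocked} if it is not free at $x$ under $\phi$.

\begin{claim}\label{blocked}
Every blocked color appears under $\phi$ on an edge between $x$ and $Y$.
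\end{claim}

\begin{proof}
If $x$ is terminal, then every edge at $x$ goes to $Y$. Otherwise a blocked color appears on $f(x)\ge 2$ edges at $x$. By (A2), at least one of them is a right edge at $x$, and such an edge goes to $Y$.
\end{proof}

For each blocked color $\alpha$, fix an edge $e_\alpha$ of color $\alpha$ between $x$ and $Y$. Starting from $y_0$, take a longest sequence $y_0,y_1,\dots,y_m$ of distinct vertices of $Y$ such that
\[
c(y_i)\text{ is blocked}\quad\text{and}\quad e_{c(y_i)}=xy_{i+1}\qquad\text{for }0\le i<m.
\]
Possibly $m=0$. The edges $xy_1,\dots,xy_m$ are distinct, so the colors $c(y_0),\dots,c(y_{m-1})$ are distinct. None of them equals $\beta$, since they are blocked.

\begin{claim}\label{shift}
Let $0\le s\le m$, and let $\psi$ be an admissible coloring of $G-xy_0$ with the following properties.
\begin{enumerate}[(i)]
\item For $0\le i<s$, we have $\psi(xy_{i+1})=c(y_i)$, and $c(y_i)$ is free at $y_i$ under $\psi$.
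\item Some color $\delta$ is free at both $x$ and $y_s$ under $\psi$.
\end{enumerate}
Then $G$ has an admissible coloring.
\end{claim}

\begin{proof}
We use induction on $s$. Give the outer edge $xy_s$ the color $\delta$. By Lemma~\ref{basic}(ii), the new coloring is admissible, and if $s=0$ it colors all of $G$.

Suppose that $s\ge1$. The old color $c(y_{s-1})$ of $xy_s$ is free at $x$ in the new coloring: either it equals $\delta$ and nothing has changed, or it now appears once less at $x$. No edge at any of $y_0,\dots,y_{s-1}$ has changed color. So the new coloring satisfies (i) and (ii) with $s-1$ in place of $s$ and $c(y_{s-1})$ in place of $\delta$.
\end{proof}

Let $\gamma=c(y_m)$. If $\gamma$ is not blocked, then Claim~\ref{shift} applies with $\psi=\phi$ and $s=m$. We may therefore assume that $\gamma$ is blocked, so that $\gamma\neq\beta$. Since the sequence cannot be extended and $xy_0$ is uncolored, $e_\gamma=xy_j$ for some $j$ with $1\le j\le m$. Thus $c(y_{j-1})=\gamma$ and $y_{j-1}\ne y_m$. (The case $j=m$ can occur, and it needs no separate treatment.)

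By Lemma~\ref{split}(ii), there is a splitting $H$ of $G-xy_0$ on which $\phi$ is proper, and in which the edges at a copy $x^*$ of $x$ are exactly the edges $e_\alpha$. In particular, $xy_1,\dots,xy_m$ are attached to $x^*$, and $\beta$ is missing at $x^*$. By Lemma~\ref{split}(i), the color $\gamma$ is missing at some copy $p$ of $y_{j-1}$ and at some copy $q$ of $y_m$.

Let $H_{\beta\gamma}$ be the spanning subgraph of $H$ formed by the edges of colors $\beta$ and $\gamma$. It has maximum degree at most two, and $x^*$, $p$, $q$ are three distinct vertices of degree at most one in it. Hence they do not all lie in one component. We choose a component $K$ of $H_{\beta\gamma}$ and an index $s$ as follows.
\begin{itemize}
\item If $p$ and $x^*$ lie in different components, let $K$ be the component of $p$, and let $s=j-1$.
\item Otherwise, let $K$ be the component of $q$, and let $s=m$. In this case $K$ contains neither $x^*$ nor $p$.
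\end{itemize}
Let $\psi$ be obtained from $\phi$ by interchanging $\beta$ and $\gamma$ on $K$. Then $\psi$ is proper on $H$, so it is an admissible coloring of $G-xy_0$ by Lemma~\ref{split}(i). We check the two conditions of Claim~\ref{shift}.

Since $x^*\notin V(K)$, every edge at $x^*$ keeps its color. So $\psi(xy_{i+1})=c(y_i)$ for $0\le i<m$, and $\beta$ is still missing at $x^*$. The component $K$ contains a copy of $y_s$ at which $\gamma$ was missing, and $\beta$ is now missing at this copy. By Lemma~\ref{split}(i), $\beta$ is free at both $x$ and $y_s$ under $\psi$.

It remains to show that $c(y_i)$ is free at $y_i$ under $\psi$ for $0\le i<s$. If $i\ne j-1$, then $c(y_i)\notin\{\beta,\gamma\}$, so the set of edges of color $c(y_i)$ has not changed. If $i=j-1$, then $s>j-1$, so $K$ is the component of $q$ and does not contain $p$. Hence $c(y_i)=\gamma$ is still missing at $p$. Claim~\ref{shift} now gives an admissible coloring of $G$.
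\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech:main}]
We use induction on $|E(G)|$, the edgeless case being trivial. Deleting an edge increases no value of $d_L$ or $d$, so it preserves (a) and (b). Hence $G-e$ has an admissible coloring for every edge $e$. By (a), we have $d(v)\le t\,g(v)$ for every $v$, because a terminal vertex satisfies $d(v)=d_L(v)\le t$. It therefore suffices to find vertices $x$ and $y_0$ as in Proposition~\ref{fan}.

\medskip
{\bf Case 1.} Some terminal vertex has degree $t$.

Let $x$ be such a vertex. Then $Y=N_L(x)$ is nonempty, and all edges at $x$ are outer. Each $y\in Y$ has the right neighbor $x$, so $g(y)=f(y)$. By (b), at most one vertex of $Y$ is full. Let $y_0$ be this vertex if it exists, and any vertex of $Y$ otherwise. Then (\ref{slack}) holds.

\medskip
{\bf Case 2.} Every terminal vertex has degree less than $t$.

As $G$ has an edge, some vertex is not terminal. Let $x$ be the last such vertex in the ordering. Then $Y=N_R(x)$ is nonempty and consists of terminal vertices. So all edges between $x$ and $Y$ are outer, and $d(y)<t=t\,g(y)$ for every $y\in Y$. Thus (\ref{slack}) holds for any choice of $y_0\in Y$.

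\medskip
In both cases Proposition~\ref{fan} gives an admissible coloring of $G$. The last sentence of the theorem follows from Lemma~\ref{basic}(i).
\end{proof}

\section{Remarks}\label{remarksection}

For the upper bound in the LAC, the condition on the maximum degree can be relaxed further, and no value has to be excluded.

\begin{thm}\label{thm:add}
Every $k$-degenerate graph $G$ satisfies
\[
\la{G}\le\max\left\{k,\ceil{\frac{\D(G)+1}{2}}\right\}.
\]
In particular, the LAC holds for $G$ if $\D(G)\ge 2k-2$.
\end{thm}

\begin{proof}
Let $t$ be the stated maximum, let $f\equiv2$, and order $V(G)$ so that $d_L(v)\le k$ for all $v$. Since $2t>\D(G)$, no vertex is full, and Theorem~\ref{tech:main} applies. If $\D(G)\ge 2k-2$, then $t=\ceil{(\D(G)+1)/2}$.
\end{proof}

\begin{cor}
The LAC holds for every $4$-degenerate graph, and for every $5$-degenerate graph $G$ with $\D(G)\ne7$.
\end{cor}

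\begin{proof}
The LAC holds for all graphs with $\D(G)\le 6$~\cite{AEH80,AEH81,EP84}. Theorem~\ref{thm:add} covers $\D(G)\ge6$ for $k=4$, and $\D(G)\ge 8$ for $k=5$.
\end{proof}

The equality in Theorem~\ref{thm:main} can fail when $\D(G)=2k-2$, at least for $k\in\{2,3,4\}$. For $k=2$ take a triangle, and for $k=3$ take $K_5$ minus an edge. For $k=4$, start with a complete graph on $v_1,\dots,v_5$, and add vertices $v_6,v_7,v_8$ whose left neighborhoods are $\{v_1,v_2,v_3,v_4\}$, $\{v_1,v_2,v_5,v_6\}$ and $\{v_3,v_4,v_5,v_6\}$, respectively. These graphs are $k$-degenerate and have maximum degree $2k-2$. They have $3$, $9$ and $22$ edges on $3$, $5$ and $8$ vertices, so none of them is a union of $k-1$ forests.

\medskip
Theorem~\ref{tech:main} also applies to the {\em degree-$f$ arboricity} $a_f(G)$, the least number of forests partitioning $E(G)$ in each of which every vertex $v$ has degree at most $f(v)$; see~\cite{Wd2}. Here $f:V(G)\to\{2,3,\dots\}$. The obvious lower bound for $a_f(G)$ is $\D_f(G)=\max_v\ceil{d(v)/f(v)}$.

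\begin{thm}
If $G$ is $k$-degenerate, then $a_f(G)\le\max\{k,\D_f(G)+1\}$. If moreover $\D_f(G)\ge k+1$, then $a_f(G)=\D_f(G)$.
\end{thm}

\begin{proof}
Order $V(G)$ so that $d_L(v)\le k$ for all $v$, and apply Theorem~\ref{tech:main}. For $t=\max\{k,\D_f(G)+1\}$, no vertex is full. For $t=\D_f(G)\ge k+1$, no vertex has $d_L(v)=t$.
\end{proof}

We end with the case $\D(G)=2k$ of Conjecture~\ref{conj:CHY}. For $k=2$, this case was conjectured separately by Basavaraju et al.~\cite{BBFP}. We have the following partial result.

\begin{thm}
Let $G$ be a $k$-degenerate graph with $\D(G)=2k$. Then $E(G)$ can be partitioned into $k$ linear forests and a matching. If no two vertices of degree $2k$ have a common neighbor, then $\la{G}=k$.
\end{thm}

\begin{proof}
By the theorem of Vizing~\cite{Viz65} quoted in the introduction, $G$ has a proper edge coloring with $2k$ colors. Any one color class $M$ is a matching that covers all vertices of degree $2k$. Hence $\D(G-M)\le 2k-1$, and $\la{G-M}\le k$ by Theorem~\ref{thm:add}. The second assertion is Theorem~\ref{tech:main} with $t=k$ and $f\equiv2$, since no vertex then has two full neighbors.
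\end{proof}

Condition (b) of Theorem~\ref{tech:main} cannot be dropped, nor can ``at most one'' be replaced by ``at most two''. Take $t=2$ and $f\equiv2$, and consider the graph on $v_1,\dots,v_8$ in which $v_1$ and $v_2$ have no left neighbors and
\begin{gather*}
N_L(v_3)=N_L(v_4)=\{v_1,v_2\},\qquad N_L(v_5)=\{v_3\},\\
N_L(v_6)=\{v_3,v_5\},\qquad N_L(v_7)=N_L(v_8)=\{v_4,v_5\}.
\end{gather*}
It satisfies (a). Suppose that it has an admissible coloring $\phi$. By (A1) and (A2), the two right edges at $v_3$ have different colors, and so do the two right edges at $v_4$. Applying (A2) at $v_6$, $v_7$ and $v_8$, we get $\phi(v_3v_5)=\phi(v_5v_6)$ and $\phi(v_5v_7)\ne\phi(v_5v_8)$. So one color appears three times at $v_5$, a contradiction. A proof of the case $\D(G)=2k$ will thus have to choose the ordering with care, or use linear forests in which a vertex may have two left edges.

\end{document}
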